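\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finite topological type without small excess]{Finite topological type under almost maximal local rewinding volume, without small excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an open manifold with non-negative Ricci curvature. Suppose that the local rewinding volume is almost maximal on balls whose radius is proportional to the distance from a base point. We prove that $M$ has finite topological type and is close to one fixed metric cone at all large scales. Nothing is assumed about the growth of excess, diameter or volume. For smaller radii, it is enough that the excess be bounded by some multiple of the radius. This removes the small excess hypothesis from a theorem of H.~Huang. Examples show that linear radius is the exact threshold at which no growth condition is needed.
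\end{abstract}

\maketitle

\section{Introduction}

We ask when an open (complete, non-compact) manifold with $\Ric\ge0$ has finite topological type, that is, can be compactified by adding a boundary. The soul theorem settles the case of non-negative sectional curvature, while the examples of Sha and Yang \cite{SY} show that $\Ric\ge0$ is not enough.

The positive results of Abresch--Gromoll \cite{AG}, Sha--Shen \cite{ShSh} and others rest on two hypotheses. One controls the local geometry. The other restricts the growth of diameter or volume, and serves to make the excess function small. H.~Huang \cite{H} found a local hypothesis that does not involve sectional curvature. To state it, let $(M,p)$ be an open $n$-manifold with $\Ric\ge0$, let $r_p=d(p,\cdot)$, and let $w_n$ be the volume of the Euclidean unit ball.

\begin{definition}[Rewinding volume and excess]
Let $\tilde x$ be a lift of $x$ to the universal cover of $B_a(x)$. Put
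$$\V(x,a)=\frac{\vol(B_a(\tilde x))}{w_na^n},\qquad e_p(x)=d\big(x,\partial B_{2r_p(x)}(p)\big)-r_p(x).$$
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{H}}]\label{Huang}
There is $\delta(n)>0$ with the following property. Let $\alpha\in[0,1]$ and $s>0$, with $s\le\delta(n)$ if $\alpha=1$. If
$$e_p(x)\le\delta(n)\,s\,r_p(x)^\alpha,\qquad \V(x,s\,r_p(x)^\alpha)\ge1-\delta(n)$$
outside a compact set, then $M$ has finite topological type.
\end{theorem}

We show that the excess need not be small, and that for $\alpha=1$ it need not be restricted at all. Call $\rho:(0,\infty)\to(0,\infty)$ a \emph{scale function} if $\rho(r)$ is non-decreasing and $\rho(r)/r$ is non-increasing. Each $sr^\alpha$ with $s>0$ and $\alpha\in[0,1]$ is one. Our main result is the following.

\begin{theorem}\label{Main}
For every $n$ and $L>0$ there is $\delta(n,L)>0$ with the following property. Let $(M,p)$ be an open $n$-manifold with $\Ric\ge0$, and let $\rho$ be a scale function. If
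\begin{equation}\label{Hyp}
e_p(x)\le L\,\rho(r_p(x)),\qquad \V\big(x,\rho(r_p(x))\big)\ge1-\delta(n,L)
\end{equation}
outside a compact set, then $M$ has finite topological type.

In particular, since $e_p\le2r_p$ always holds, for any $s>0$ the single condition
$$\V(x,s\,r_p(x))\ge1-\delta(n,2/s)\quad\text{outside a compact set}$$
implies that $M$ has finite topological type.
\end{theorem}

The linear case is the hard one. Under Euclidean volume growth, $M$ is almost conical at large scales by \cite{CC96}. Here $M$ may collapse, and that argument is not available. We show that $M$ is almost conical nevertheless. A \emph{model cone} is either a quotient $\R^d/H$, where $1\le d\le n$ and $H\subset O(d)$ is a closed subgroup, or a flat two-dimensional cone or sector. It is pointed at its vertex $o$.

\begin{theorem}\label{Cone}
For every $n$, $s\in(0,1]$ and $\epsilon>0$ there is $\delta>0$ with the following property. If $(M,p)$ is an open $n$-manifold with $\Ric\ge0$ and $\V(x,s\,r_p(x))\ge1-\delta$ outside a compact set, then there is a model cone $(C,o)$ such that
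$$d_{GH}\big((B_R(p),p),(B_R(o),o)\big)\le\epsilon R\quad\text{for all large }R.$$
If $\V(x,s\,r_p(x))\to1$ at infinity, then $M$ has a unique asymptotic cone, and it is a model cone.
\end{theorem}

\begin{corollary}\label{Sec}
Let $M$ be an open $n$-manifold with $\Ric\ge0$. Let $K^+(x)$ be the largest sectional curvature at $x$, and put $A=\limsup_{x\to\infty}r_p(x)^2K^+(x)$.
\begin{enumerate}
\item If $A\le\epsilon(n)$, a positive constant, then $M$ has finite topological type.
\item If $A=0$, then the asymptotic cone of $M$ is unique and is a model cone.
\end{enumerate}
\end{corollary}

The following examples show that Theorem \ref{Main} is optimal in three respects.

\begin{proposition}\label{Examples}
Let $n\ge4$.
\begin{enumerate}
\item For every scale function $\rho(r)=o(r)$ there is a Ricci-flat open $n$-manifold of infinite topological type with $\V(x,\rho(r_p(x)))\to1$ at infinity.
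\item There is an open $n$-manifold of infinite topological type with $\Ric\ge0$, bounded curvature, positive injectivity radius and bounded $e_p$.
\end{enumerate}
\end{proposition}

\begin{remark}\quad

(1) By Proposition \ref{Examples}(1), the growth condition in \eqref{Hyp} cannot be dropped for any sublinear radius. Since $r/\rho(r)$ may tend to infinity arbitrarily slowly, $L$ cannot be replaced by any function tending to infinity. By Proposition \ref{Examples}(2), $\delta(n,L)$ must depend on $L$. Our proof uses compactness and gives no explicit value for it.

(2) Corollary \ref{Sec}(1) fails without $\Ric\ge0$, by examples of Lott \cite{Lo}. A cone structure at infinity, which Corollary \ref{Sec}(2) provides, is a hypothesis in the work of Petrunin and Tuschmann \cite{PT} on asymptotically flat manifolds.
\end{remark}

Here is the idea of Theorem \ref{Cone}. As $\delta\to0$, blow-downs of $M$ become local quotients of $\R^n$ away from the base point. On these limits a certain quantity $\Phi$ decreases with the scale, and it is constant only on cones. On $M$ itself, $\Phi$ could still drift upwards over very many scales. Such a drift must follow a continuous family of cones, and the only such families are two-dimensional. The main step, Proposition \ref{NoOpening}, shows that the angle of a two-dimensional cone cannot drift upwards. It applies the maximum principle to the gradients of harmonic sections of a flat bundle.

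Several ingredients are borrowed. Developing the flat local covers of a limit cone is an idea from \cite{PT}. Combining the connectedness of the set of asymptotic cones with the rigidity of compact groups follows Pan \cite{Pan}. The passage from almost splitting to finite topological type is Huang's \cite{H}. The examples are built from those of Anderson--Kronheimer--LeBrun \cite{AKL} and Perelman \cite{Pe97}.

Section 2 constructs flat charts on limit spaces. Section 3 proves Theorem \ref{Cone}. Section 4 proves Theorem \ref{Main} and Corollary \ref{Sec}. The appendix contains the examples.

\section{Preliminary}

We write $\Psi(\delta|n)$ for a quantity that tends to $0$ with $\delta$ when $n$ is fixed. Limits of sequences are taken along a fixed non-principal ultrafilter, so that no subsequences need be chosen. The words ``for large $i$'' are understood accordingly.

\subsection{Local Universal Covers}

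The function $\V(x,a)$ is non-increasing in $a$. This follows from volume comparison, because the universal cover of a smaller ball covers each component of its preimage in the cover of a larger ball. We use the following standard local results.

\begin{theorem}[\cite{Co,CC96,CC97,Pe94,AH}]\label{CC}
Let $N$ be an $n$-manifold with $\Ric\ge0$ and let $y\in N$. Suppose that $\overline{B_a(y)}$ is compact for $a<1$ and that $\vol(B_1(y))\ge(1-\delta)w_n$.
\begin{enumerate}
\item $B_{1/2}(y)$ is $\Psi(\delta|n)$-close to a Euclidean ball in the pointed Gromov--Hausdorff sense.
\item If $\delta\le\delta_0(n)$, $y'\in B_{1/4}(y)$ and $a\le1/100$, then $B_a(y')$ is contractible in $B_{2a}(y')$.
\item Along a sequence with $\delta\to0$, let $u_i$ and $\Delta u_i$ be uniformly bounded on converging balls in $B_{1/2}(y_i)$. Then $u_i$ converges locally uniformly to some $u$. If $\Delta u_i\to h$ locally uniformly, then $\Delta u=h$.
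\end{enumerate}
\end{theorem}

\begin{lemma}\label{Covers}
Suppose $\V(x,a),\V(x',a')\ge1-\delta_0(n)$. Let $y\in B_{a/4}(\tilde x)$ and $y'\in B_{a'/4}(\tilde x')$ lie over the same point $z$, and put $b=\min\{a,a'\}/300$. Then there is a unique isometry $B_b(y)\to B_b(y')$ that sends $y$ to $y'$ and commutes with the projections.
\end{lemma}

\begin{proof}
Take two paths of length less than $3b$ from $z$. If their lifts at $y$ have the same endpoint, they are homotopic in $B_{6b}(z)$ by Theorem \ref{CC}(2). So their lifts at $y'$ have the same endpoint, and the converse holds too. This gives a locally isometric bijection $B_{3b}(y)\to B_{3b}(y')$, which preserves distances on $B_b(y)$.
\end{proof}

\subsection{Flat Charts on Limit Spaces}

Let $M_i$ be open $n$-manifolds with $\Ric\ge0$. We consider two situations.
\begin{itemize}
\item[(A)] $(M_i,p_i)\to(X,o)$, and for some $\delta_i\to0$ we have $\V(z,s\,r_{p_i}(z))\ge1-\delta_i$ whenever $r_{p_i}(z)\ge\delta_i$. Put $X^*=X\setminus\{o\}$, $r=d(o,\cdot)$ and $\varrho=sr$.
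\item[(B)] $(M_i,x_i)\to(X,x)$, and $\V(\cdot,1/2)\to1$ uniformly on $B_R(x_i)$ for each $R$. Put $X^*=X$ and $\varrho=1/2$.
\end{itemize}
In (A) the number $s\in(0,1]$ is fixed, and we call the sequence and its limit \emph{admissible}. Rescalings and limits of admissible spaces are admissible.

Let $z_i\to z\in X^*$. By Theorem \ref{CC}(1), the projections of the local universal covers at $z_i$ converge to a map from the Euclidean ball $B_{\varrho(z)/10}(0)$ to $X^*$ that sends $0$ to $z$. We call it a basic chart. A \emph{chart} is a map $\pi$ from a connected flat $n$-manifold to $X^*$ that locally agrees, up to isometry, with a restriction of a basic chart.

\begin{lemma}\label{Charts}\quad
\begin{enumerate}
\item A chart maps small balls onto balls of the same radius.
\item If $\pi(y)=\pi'(y')$, there is a local isometry $A$ with $Ay=y'$ and $\pi'\circ A=\pi$ near $y$.
\item Two charts with the same domain that agree on a non-empty open set are equal.
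\item A chart can be continued along any path, as long as $\varrho\circ\pi$ stays bounded away from $0$.
\item A minimal geodesic in $X^*$ through $\pi(y)$ lifts to a straight segment of the same length through $y$, in the continued chart.
\end{enumerate}
\end{lemma}

\begin{proof}
Covering maps have property (1), and it passes to the limit. For (2), approximate $y$ and $y'$ by points over the same point of $M_i$ and use Lemma \ref{Covers}.

For (3), let $z_i\to z\in X$ and evolve $\min\{d(z_i,\cdot),1\}$ by the heat flow of $M_i$. The solutions converge, with their time derivatives for $t>0$, to functions $h_t$ on $X$. Moreover $h_t\to\min\{d(z,\cdot),1\}$ as $t\to0$. By Theorem \ref{CC}(3), $h_t\circ\pi$ solves the Euclidean heat equation, so it is real analytic in space. Hence $h_t\circ\pi=h_t\circ\pi'$ everywhere if $\pi=\pi'$ on an open set. As $z$ and $t$ vary, these functions separate points.

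By (2), a germ of a chart at $y$ extends to the ball of radius $\varrho(\pi(y))/10$. Together with (3), this gives (4). By (1), unit speed curves lift to $1$-Lipschitz curves. The lift of a minimal geodesic is locally minimizing, since $\pi$ is locally $1$-Lipschitz. This gives (5).
\end{proof}

\begin{lemma}\label{Concave}\quad
\begin{enumerate}
\item In situation (A), put $\varphi=r^2/2$. Then $\varphi\circ\pi(y)-|y|^2/2$ is locally concave in every chart.
\item In situation (B), suppose $d(p_i,x_i)\to\infty$ and put $b=\lim(r_{p_i}-r_{p_i}(x_i))$. Then $b\circ\pi$ is locally concave in every chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Follow a minimal geodesic from $\pi(y)$ towards $o$ until $r=\epsilon$, and lift it to a segment $[y,y_\epsilon]$. The continued chart is $1$-Lipschitz on a convex neighborhood of this segment. So $r\circ\pi\le\epsilon+|\cdot-y_\epsilon|$ near $y$, with equality at $y$. Thus $\varphi\circ\pi$ has upper support functions at $y$ whose Hessians tend to the identity as $\epsilon\to0$.

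(2) From every point there is a ray along which $b$ decreases at unit rate. Lifting a piece of length $T$ gives in the same way an upper support function with Hessian at most $1/T$.
\end{proof}

\section{Cones at Infinity}

\subsection{A Monotone Quantity}

\begin{lemma}\label{Spread}
Let $X$ be admissible and let $\gamma,\gamma':[0,1]\to X$ be minimal geodesics from $o$. Put $D(\lambda)=d(\gamma(\lambda),\gamma'(\lambda))$. Then $D(\lambda)/\lambda$ is non-increasing.
\end{lemma}

\begin{proof}
We may assume that both geodesics are non-constant. Fix $\lambda\in(0,1)$ with $D=D(\lambda)>0$, and let $\sigma:[0,D]\to X$ be a minimal geodesic from $\gamma(\lambda)$ to $\gamma'(\lambda)$. The function $\psi=\varphi\circ\sigma$ satisfies $\psi''\le1$. This follows from Lemma \ref{Concave} if $\sigma$ avoids $o$, and it is clear otherwise.

Lift $\gamma$ near $\lambda$ to a segment through a point $y$, with velocity $v$. Lift the beginning of $\sigma$ to a segment from $y$, with velocity $e$. The $1$-Lipschitz function $r\circ\pi$ grows at unit rate along the first segment. So it is differentiable at $y$, and $\psi'(0)=\lambda\langle v,e\rangle$. For small fixed $a>0$,
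$$d(\gamma(\lambda+h),\sigma(a))\le|hv-ae|=a-h\psi'(0)/\lambda+O(h^2).$$
The same argument applies at the other end of $\sigma$. Hence the upper right derivative of $D$ at $\lambda$ is at most $(\psi'(D)-\psi'(0))/\lambda\le D/\lambda$.
\end{proof}

Enumerate as $P_1,P_2,\dots$ all square matrices of size at least $2$ with rational entries in $[0,2]$. For a compact metric space $K$ of diameter at most $2$ and a $k\times k$ matrix $P$, put
$$\Phi^P(K)=\max_{x_1,\dots,x_k\in K}\ \min_{a\ne b}\big(d(x_a,x_b)-P_{ab}\big),\qquad \Phi(K)=\sum_j2^{-j}\Phi^{P_j}(K).$$
The function $\Phi$ is continuous in the Gromov--Hausdorff topology.

\begin{lemma}\label{Phi}
If $F:K\to K'$ does not decrease distances, then $\Phi(K)\le\Phi(K')$. If equality holds, $F$ is a surjective isometry.
\end{lemma}

\begin{proof}
Each $\Phi^P$ is monotone. So equality gives $\Phi^P(K)=\Phi^P(K')$ for all $P$, including, by continuity, those with real entries. Taking for $P$ the distance matrix of a finite subset of $K'$, we see that this subset has a non-contracting map to $K$. By compactness of $K^{K'}$ there is a non-contracting map $F':K'\to K$. A non-contracting self-map of a compact metric space is a surjective isometry \cite[Section 1.6]{BBI}. Apply this to $F'F$ and $FF'$.
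\end{proof}

For a pointed proper length space $(X,o)$, put $\Phi_X(R)=\Phi(R^{-1}\overline{B_R(o)})$. This is continuous in $R$. If $X$ is admissible, choose a minimal geodesic $\gamma_x$ from $o$ to each $x$, and apply the two lemmas to the map $x\mapsto\gamma_x(\lambda)$. We obtain:
\begin{equation}\label{Mono}
\Phi_X\text{ is non-increasing for every admissible }X.
\end{equation}
Suppose that $\Phi_X$ is constant. Then, for any choice of the $\gamma_x$, this map is a bijection of $X$ that multiplies distances by $\lambda$. Changing the choice at one point cannot change a continuous map. So minimal geodesics from $o$ are unique, and each extends to a unique ray. We thus have dilations $x\mapsto\lambda x$ for all $\lambda>0$, with $d(\lambda x,\lambda x')=\lambda d(x,x')$.

\subsection{Classification of Admissible Cones}

Let $\Gamma$ be one of two groups of isometries of $\R$: the group generated by $\theta\mapsto\theta+1$, or the group generated by this map and $\theta\mapsto-\theta$. For $\beta>0$ put
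$$S_\beta=\big((0,\infty)\times\R,\ dr^2+\beta^2r^2d\theta^2\big),\qquad Y_\beta=S_\beta\times\R^{n-2}.$$
Let $C_\beta^\Gamma$ be the completion of $S_\beta/\Gamma$. These are the flat two-dimensional cones and sectors.

\begin{proposition}\label{Classify}
If $X$ is admissible and $\Phi_X$ is constant, then $X$ is a model cone. If it is not of the form $\R^d/H$, then $X=C_\beta^\Gamma$ and the projection $Y_\beta\to C_\beta^\Gamma$ is a chart.
\end{proposition}

\begin{proof}
If $X^*$ is disconnected, then $X$ contains a line, and the splitting theorem \cite{CC96} gives $X=\R$. So assume that $X^*$ is connected.

\emph{Step 1: the foot point map.} Take a chart $\pi$ on a ball around $0\in\R^n$, and write $\varphi$ for $\varphi\circ\pi$. Lifting the ray through $\pi(y)$ outwards gives lower support functions for $\varphi$ with locally uniform Hessian bounds. With Lemma \ref{Concave}, this shows that $\varphi$ is locally $C^{1,1}$. Also
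$$\pi(y+h\nabla\varphi(y))=(1+h)\pi(y)\quad\text{for small }|h|.$$
Put $q(y)=y-\nabla\varphi(y)$. This is the gradient of the convex function $|y|^2/2-\varphi$. We claim that
\begin{equation}\label{Foot}
|y-y'|=d(\pi(y),\pi(y'))\quad\Longrightarrow\quad q(y)=q(y').
\end{equation}
Indeed, $|y-y'+h(\nabla\varphi(y)-\nabla\varphi(y'))|\ge(1+h)|y-y'|$ for small $h$ of either sign. Hence $\langle y-y',q(y)-q(y')\rangle=0$. So the convex function is affine on $[y,y']$, and its gradient is constant there.

\emph{Step 2: $q$ is analytic.} Let $G$ be the set of Euclidean isometries $A$ with $|A0|$ small and $\pi\circ A=\pi$ near $0$. By Lemma \ref{Charts}(3), $G$ is a closed local subgroup of the Euclidean group. So near the identity it is a local Lie group, whose Lie algebra $\mathfrak g$ consists of Killing fields. The map $q$ commutes with $G$. Let $O$ be a small piece of the orbit of $q_0=q(0)$ under the connected group with Lie algebra $\mathfrak g$. It is an analytic submanifold.

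Let $y$ be near $0$. By Lemma \ref{Charts}(1) there is $y'$ with $\pi(y')=\pi(y)$ and $|y'|=d(\pi(0),\pi(y))$. Then $q(y')=q_0$ by \eqref{Foot}, and $y=Ay'$ for some $A\in G$ by Lemma \ref{Charts}(2). Since $|A0|\le2|y|$ and $G$ is closed, we can write $A=A_1A_0$, where $A_0\in G$ fixes $0$ and $A_1\in G$ is near the identity. Thus $q(y)=A_1q_0\in O$. For $\xi\in\mathfrak g$,
$$\langle\xi(q(y)),y-q(y)\rangle=\langle\xi(y),\nabla\varphi(y)\rangle=0,$$
so $y-q(y)$ is normal to $O$.

Therefore $y\mapsto(q(y),y-q(y))$ is a Lipschitz right inverse of the normal exponential map $(z,v)\mapsto z+v$ of $O$. By invariance of domain it is a local inverse. Since it is Lipschitz, the normal exponential map is non-singular there. Hence $q$ and $\varphi$ are analytic, and this holds in every chart.

\emph{Step 3: $O$ is flat.} Let $d\ge1$ be the codimension of $O$. If $d=1$, all the points $y'$ above lie on one line. So a ray from $o$, with $o$ removed, is open and closed in $X^*$, and $X=\R/O(1)$.

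Let $d\ge2$. Continue $\pi$ along a path $q_0+v(t)$ starting at $0$, where $v(t)\ne0$ is normal to $O$ at $q_0$. By analyticity, the identity $q(z+v)=z$ persists for $(z,v)$ near $(q_0,v(t))$ in the normal bundle. It gives $r\circ\pi=|\nabla\varphi|=|v|>0$, so the continuation never stops. It also shows that the normal exponential map is non-singular at $(q_0,v(t))$. Every non-zero normal vector can be reached, so $O$ has no focal points over $q_0$. Hence its second fundamental form vanishes at $q_0$, and by homogeneity everywhere.

\emph{Step 4: developing.} In suitable coordinates $(v,w)\in\R^d\times\R^{n-d}$ we now have $r\circ\pi=|v|$. This identity persists under continuation. By the monodromy theorem, $\pi$ extends to a chart on $S\times\R^{n-d}$, where $S$ is the universal cover of $\R^d\setminus\{0\}$. Curves in $X^*$ lift with the same length, so $\pi$ is onto $X^*$. We have $\pi(\lambda v,w)=\lambda\pi(v,w)$, and hence
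$$d(\pi(v,w),\pi(v,w'))\le|w-w'|/\lambda\quad\text{for all }\lambda>0.$$
So $\pi$ does not depend on $w$.

The local isometries in Lemma \ref{Charts}(2) preserve $|v|$, so they extend to product isometries of $S\times\R^{n-d}$. These preserve $\pi$ by Lemma \ref{Charts}(3). Thus $X$ is the completion of $S/H$, where $H$ is the closed group of isometries of $S$ that preserve $\pi$. If $d\ge3$, then $H\subset O(d)$. If $d=2$, then $H$ is a closed cocompact group of isometries of the angular line. Either it is transitive and $X$ is a ray, or it is discrete and $X=C_\beta^\Gamma$ with the stated chart.
\end{proof}

The group $O(d)$ has only countably many conjugacy classes of closed subgroups \cite[Section 1.7]{Pal}, and Hausdorff limits of closed subgroups are closed subgroups. So the spaces $\R^d/H$ form a countable compact set. The values of $\Phi$ on their unit balls form a countable compact set $\Lambda\subset\R$. By Lemma \ref{Phi}, the value of $\Phi$ on the unit ball of $C_\beta^\Gamma$ is strictly increasing in $\beta$.

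\subsection{Two-Dimensional Cones Do Not Open Up}

\begin{proposition}\label{NoOpening}
Suppose that $C=C_{\beta_0}^\Gamma$ is not of the form $\R^d/H$. There is $\eta=\eta(n,s,C)>0$ with the following property. Let $b_i/a_i\to\infty$ and let $(a_i^{-1}M_i,p_i)$ be admissible. Assume that
\begin{itemize}
\item[(i)] for each $R\in[a_i,b_i]$, the pointed unit ball of $R^{-1}M_i$ is $\eta$-close to that of $C$;
\item[(ii)] $a_i^{-1}M_i\to C_{\beta_1}^\Gamma$ and $b_i^{-1}M_i\to C_{\beta_2}^\Gamma$, with $|\beta_1-\beta_0|,|\beta_2-\beta_0|\le\eta$.
\end{itemize}
Then $\beta_2\le\beta_1$.
\end{proposition}

\begin{proof}
Suppose $\beta_1<\beta_2$. For small $\eta$, neither cone in (ii) is of the form $\R^d/H$, so Proposition \ref{Classify} describes the charts of all three cones. Write $r=r_{p_i}$ and $W=\{a_i<r<3b_i\}$.

\emph{Step 1: local angle functions.} Put $\kappa=s/1000$. For $z\in W$, let $D_z(\lambda)$ be the ball of radius $\lambda\kappa r(z)$ around $\tilde z$ in the universal cover of $B_{sr(z)}(z)$. Call a path from $z$ to $z'$ \emph{short} if its length is less than $\kappa r(z)/10$. By Lemma \ref{Covers}, a short path identifies $D_{z'}(1/2)$ with a subset of $D_z(1)$, and $D_{z'}(1/4)$ with a subset of $D_z(1/2)$.

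An \emph{$\epsilon$-angle} at $z$ is a function $\tau=\theta\circ\psi$. Here $\psi$ is a pointed $\epsilon$-Gromov--Hausdorff approximation from $r(z)^{-1}D_z(1)$ to a $\kappa$-ball of $Y_{\beta_0}$ centered on $\{r=1\}$. Let $[\tau]$ be the class of $\tau$ in $\R/\Gamma$. There are $c_0,\epsilon_0>0$, depending only on $n,s,C$, such that $\epsilon_0$-angles have two properties.
\begin{itemize}
\item[(a)] $\sup_{D_z(1/4)}|\tau-\gamma\tau|\ge c_0$ for all $\gamma\in\Gamma\setminus\{1\}$.
\item[(b)] Let $\tau,\tau'$ be angles at the ends $z,z'$ of a short path. If $[\tau]$ and $[\tau']$ are $3\epsilon_0$-close on $D_{z'}(1/2)$, then $|\tau-\gamma\tau'|\le c_0/10$ there for a unique $\gamma\in\Gamma$.
\end{itemize}
Property (a) holds because the values of $\tau$ almost fill an interval of definite length. It gives the uniqueness in (b). For the existence, argue by contradiction with $\epsilon_0\to0$. After translating by elements of $\Gamma$, the limits of $\tau$ and $\tau'$ are analytic functions on a Euclidean ball with the same class in $\R/\Gamma$. By Baire's theorem they differ by a single $\gamma$ on an open set, and hence everywhere.

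\emph{Step 2: a coherent choice.} Let $T_i\to\infty$ slowly. Cut $W$ into annular blocks: the first is $\{a_i<r\le T_ia_i\}$, the last is $\{b_i/T_i\le r<3b_i\}$, and each of the others has ratio of radii in $[2,4]$. Enlarge each block by a factor $2$ in both radial directions. On the enlarged block, take the restriction of a pointed Gromov--Hausdorff approximation to a cone, and let $\vartheta$ be its $\R/\Gamma$-component. For the first and last blocks use (ii), so that the error at $z$ is $o(1)r(z)$. For the others use (i).

If $\eta$ is small and $i$ is large, the following two statements hold.
\begin{itemize}
\item On the overlap of adjacent blocks, the two functions $\vartheta$ agree up to an isometry of $\R/\Gamma$ and an error $\epsilon_0$.
\item Each $z$ has an $\epsilon_0$-angle $\tau_z$ such that $[\tau_z]$ is $\epsilon_0$-close to the lift of the function $\vartheta$ of its block.
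\end{itemize}
Indeed, a sequence of counterexamples with $\eta\to0$ and $i$ large would rescale to an admissible sequence with limit $C$. Isometries of an annulus of $C$ that preserve $r$ come from isometries of $\R/\Gamma$, and the charts of $C$ are given by Proposition \ref{Classify}. This contradicts the failure of either statement.

Isometries of $\R/\Gamma$ lift to every $Y_\beta$. Composing with them block by block, we arrange that adjacent functions $\vartheta$ agree up to $\epsilon_0$. We then fix the $\tau_z$, with $\tau_z(\tilde z)\in[0,1]$.

In the first and last blocks we choose them more accurately. There we take $\tau_z=\theta\circ\psi_z$, where $\psi_z$ is an $o(1)$-approximation to a ball in $Y_{\beta_1}$, respectively $Y_{\beta_2}$, that commutes up to $o(1)$ with the projections to the cone. These are still $\epsilon_0$-angles, because $\eta$ is small.

\emph{Step 3: a flat bundle.} For a short path $c$ from $z$ to $z'$, let $\gamma(c)$ be the element given by (b) for $\tau_z$ and $\tau_{z'}$. It depends only on the endpoint of the lift of $c$ at $\tilde z$. By (a), $\gamma(cc')=\gamma(c)\gamma(c')$ when all three paths are short. By subdivision, $\gamma$ extends to a homomorphism from the fundamental groupoid of $W$ to $\Gamma$.

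Choose $\omega\in(\beta_1,\beta_2)\setminus2\pi\Z$. Let $\chi$ be the orthogonal representation of $\Gamma$ on $\mathbb C=\R^2$ in which $\theta\mapsto\theta+1$ acts by $e^{\ii\omega}$ and $\theta\mapsto-\theta$, if present, acts by conjugation. Then $\chi\circ\gamma$ is the parallel transport of a flat Euclidean bundle $E$ over $W$, each of whose fibers is identified with $\mathbb C$. A section $u$ lifts to the function
$$\tilde u(y)=\chi(\gamma(c))\,u(z')\quad\text{on }D_z(1/10),$$
where $c$ is a short path from $z$ to $z'$ whose lift ends at $y$.

Call a function $U$ on $S_\beta$, or on $\R$, \emph{equivariant} if $U\circ\gamma=\chi(\gamma)U$ for all $\gamma\in\Gamma$. Rescale $M_i$ by $a_i^{-1}$ or $b_i^{-1}$, and let $\beta$ be $\beta_1$ or $\beta_2$ accordingly. We say that sections $u_i$ converge to an equivariant $U$ if $u_i(z_i)\to U(r,\theta)$ whenever $(r(z_i),\tau_{z_i}(\tilde z_i))\to(r,\theta)$.

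\emph{Claim. If $u_i$ and $\Delta u_i$ are locally uniformly bounded, then $u_i$ converges to a continuous equivariant $U$. If $\Delta u_i$ converges too, its limit is $\Delta U$.}

By Theorem \ref{CC}(3), the lifts $\tilde u_i$ converge to functions $\tilde U$ on balls of $Y_\beta$. By the argument for (b), in the end blocks we have $\tau_z-\gamma(c)\tau_{z'}=o(1)$. Let $y$ and $y'$ be points in the domains of two such limits $\tilde U$ and $\tilde U'$, possibly the same one. Suppose that $r(y)=r(y')$ and $\theta(y)=\gamma\theta(y')$, and that $\theta(y)$ has trivial stabilizer.

Then $y$ and $y'$ project to the same point of the cone. So they are limits of endpoints of lifts of short paths $c_i,c_i'$ that end at a common point of $M_i$. Comparing angles gives $\gamma(c_i)=\gamma\,\gamma(c_i')$ for large $i$. Hence $\tilde U(y)=\chi(\gamma)\tilde U'(y')$. By continuity, all the $\tilde U$ are therefore pull-backs of one equivariant function $U$ on a domain in $S_\beta$. The assertion about Laplacians follows from Theorem \ref{CC}(3). This proves the claim.

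\emph{Step 4: the outer end.} Put $\omega_k=\omega+2\pi k\ne0$. Equivariant functions on $\R$ have Fourier series $\sum_kc_ke^{\ii\omega_k\theta}$, where the $c_k$ are real if $\Gamma$ contains reflections. Let $\mathcal H$ be the real vector space of those that involve only frequencies $|\omega_k|<\beta_2$. Let $\mathcal H'$ be the subspace with $|\omega_k|\le\beta_1$. Because of the term $k=0$,
\begin{equation}\label{Dim}
\dim\mathcal H>\dim\mathcal H'.
\end{equation}

Rescale so that $b_i=1$. Fix a smooth non-zero $\zeta\ge0$ supported in $(1,2)$. For $h\in\mathcal H$, choose smooth sections $f_i^h$, linear in $h$ and supported in $\{1<r<2\}$, that converge to $\zeta(r)h(\theta)$. They are obtained by smoothing $z\mapsto\zeta(r(z))h(\tau_z(\tilde z))$ with a fine partition of unity. Solve
$$-\Delta u_i^h=f_i^h,\qquad u_i^h\in W_0^{1,2}(W,E).$$
By Kato's inequality, $-\Delta|u_i^h|\le|f_i^h|$.

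Let $x$ be a point of the limit cone with $r(x)=3$, let $y_i\to\frac43x$, and put $d_i=d(y_i,\cdot)$. On $W$ we have $1-o(1)\le d_i\le8$. Let $\ell'(t)=(8^nt^{1-n}-t)/n$. Laplacian comparison gives $\Delta\ell(d_i)\le-1$, so
$$|u_i^h|\le\|f_i^h\|_\infty\big(\ell(d_i)-\inf_W\ell(d_i)\big).$$
Thus $u_i^h$ converges to a bounded solution $U$ of $-\Delta U=\zeta h$ on $\{r<3\}\subset S_{\beta_2}$, which vanishes at $r=3$. If $h=\sum c_ke^{\ii\omega_k\theta}$, separation of variables gives
$$U=\sum_kA_kc_k\,r^{|\omega_k|/\beta_2}e^{\ii\omega_k\theta}\quad\text{for }r<1,\qquad A_k>0.$$
All the exponents lie in $(0,1)$. So if $h\ne0$, the function $|U|$ is not Lipschitz along some ray near the vertex. Therefore the maximum of $|\nabla u_i^h|$ on $\{2a_i\le r\le b_i/2\}$ tends to infinity. On $\{r=b_i/2\}$, however, $|\nabla u_i^h|$ stays bounded, by the Cheng--Yau gradient estimate on the local covers. Both statements also hold for a sequence $h_i\to h\ne0$.

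Since $E$ is flat and $\Ric\ge0$, Bochner's formula shows that $|\nabla u_i^h|^2$ is subharmonic on $\{a_i<r<b_i\}$. We conclude that, for large $i$ and all $h\ne0$,
\begin{equation}\label{Max}
0<\max_{2a_i\le r\le b_i/2}|\nabla u_i^h|=\max_{r=2a_i}|\nabla u_i^h|.
\end{equation}

\emph{Step 5: the inner end.} Now rescale so that $a_i=1$, and put $\|h\|_i=\max_{r=3}|u_i^h|$. On $\{1<r<3\}$, the function $|u_i^h|$ is subharmonic and $1-r^{1-n}$ is superharmonic. Hence
$$|u_i^h|\le2\|h\|_i(1-r^{1-n})\quad\text{on }\{1<r\le3\}.$$
The Cheng--Yau estimate gives $|\nabla u_i^h|\le C_1\|h\|_i$ on $\{r=2\}$, where $C_1=C_1(n,s)$. By \eqref{Max}, the same bound holds on $\{2\le r\le b_i/2\}$, and $\|\cdot\|_i$ is a norm on $\mathcal H$. Integrating along minimal geodesics from $p_i$ gives $|u_i^h|\le(2+C_1r)\|h\|_i$ on that set.

Take an Auerbach basis $h_{i,j}$ of $(\mathcal H,\|\cdot\|_i)$, so that $\|h_{i,j}\|_i=1$ and $\|\sum_jc_jh_{i,j}\|_i\ge\max_j|c_j|$. By the Claim, the corresponding sections converge to $\dim\mathcal H$ linearly independent equivariant harmonic functions on $\{r>1\}\subset S_{\beta_1}$. These vanish at $r=1$ and grow at most linearly. So they are combinations of the functions
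$$\big(r^{|\omega_k|/\beta_1}-r^{-|\omega_k|/\beta_1}\big)e^{\ii\omega_k\theta},\qquad|\omega_k|\le\beta_1.$$
Hence $\dim\mathcal H\le\dim\mathcal H'$, contrary to \eqref{Dim}.
\end{proof}

\subsection{Proof of Theorem \ref{Cone}}

Let $(M_i,p_i)$ satisfy $\V(x,s\,r_{p_i}(x))\ge1-\delta_i$ outside $B_{R_i}(p_i)$, where $\delta_i\to0$. Then $(r_i^{-1}M_i,p_i)$ is admissible whenever $r_i\ge iR_i$. Write $\Phi_i=\Phi_{M_i}$. We claim that
\begin{equation}\label{Osc}
\limsup_{R\to\infty}\Phi_i(R)-\liminf_{R\to\infty}\Phi_i(R)\longrightarrow0.
\end{equation}

Otherwise there is an open interval $J$ that lies between the lower and upper limits for all large $i$. Since $\Lambda$ is countable and compact, we may assume $J\cap\Lambda=\emptyset$. Fix $c\in J$ and a small $\epsilon>0$. There are radii $iR_i\le t_0<t_3$, depending on $i$, such that
$$\Phi_i(t_0)=c,\qquad\Phi_i(t_3)=c+3\epsilon,\qquad c\le\Phi_i\le c+3\epsilon\ \text{ on }[t_0,t_3].$$For $k=1,2$, let $t_k$ be the first radius in $[t_0,t_3]$ at which $\Phi_i=c+k\epsilon$. By \eqref{Mono}, each of the three ratios $t_{k+1}/t_k$ tends to infinity.

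For $k=1,2$ and fixed $R\le1$, we have $\lim\Phi_i(Rt_k)=c+k\epsilon$. One inequality follows from the choice of $t_k$, and the other from \eqref{Mono}. Put $a_i=\lambda_it_1$ and $b_i=\lambda_it_2$, where $\lambda_i\to0$ slowly enough. Then $a_i/t_0\to\infty$, and $\Phi$ is constant on the limits of $a_i^{-1}M_i$ and $b_i^{-1}M_i$, with values $c+\epsilon$ and $c+2\epsilon$. By Proposition \ref{Classify}, these limits are two-dimensional model cones.

Every limit $X$ taken at scales in $[a_i,b_i]$ satisfies $c\le\Phi_X\le c+3\epsilon$. By compactness and Proposition \ref{Classify}, if $\epsilon$ is small then $X$ is as close as we like to a model cone with value $c$. There are at most two such cones, one for each $\Gamma$. By continuity in the scale, the same cone $C=C_{\beta_0}^\Gamma$ occurs throughout $[a_i,b_i]$. So the two end limits are $C_{\beta_1}^\Gamma$ and $C_{\beta_2}^\Gamma$, with $\beta_1$ and $\beta_2$ near $\beta_0$. Their values of $\Phi$ give $\beta_1<\beta_2$. This contradicts Proposition \ref{NoOpening} and proves \eqref{Osc}.

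Enlarging $R_i$, we may now assume that $\Phi_i$ converges to a constant $c$ uniformly on $[R_i,\infty)$. Consider the curves $R\mapsto(R^{-1}\overline{B_R(p_i)},p_i)$, $R\ge iR_i$. They lie in a compact part of the pointed Gromov--Hausdorff space, so their Hausdorff limit is compact and connected. By Proposition \ref{Classify}, it consists of unit balls of model cones with value $c$. There are only countably many of these, so the limit is a single point.

Applied to a sequence of counterexamples, this proves the first assertion of the theorem. Applied to $M_i=M$, it proves the second. \qed

\section{Finite Topological Type}

We use the following non-degeneracy result.

\begin{lemma}[{\cite[Lemma 4.2]{H}}]\label{NonDeg}
There is $\delta_1(n)>0$ with the following property. Let $M$ be complete with $\Ric\ge0$ and $\V(x,1)\ge1-\delta_1$. Let $u$ be smooth on $B_1(x)$, with $|\Delta u|\le1$ and with the average of $\big||\nabla u|^2-1\big|$ at most $\delta_1$. Then $du(x)\ne0$.
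\end{lemma}

The next lemma is a local form of Theorem \ref{Huang}. Its proof follows the gluing scheme of \cite{H}, with balls in place of annuli. For a scale function $\rho$ we abbreviate $\rho_x=\rho(r_p(x))$.

\begin{lemma}\label{Criterion}
There is $T=T(n)\ge100$ with the following property. Let $(M,p)$ be an open $n$-manifold with $\Ric\ge0$. Suppose that each $x$ outside a compact set satisfies $r_p(x)\ge T\rho_x$ and $\V(x,\rho_x)\ge1-\delta_1$, and admits a point $x'$ with
\begin{equation}\label{Local}
d(x,x')\ge T\rho_x,\qquad r_p(x)+d(x,x')-r_p(x')\le\rho_x/T.
\end{equation}
Then $M$ has finite topological type.
\end{lemma}

\begin{proof}
Let $\Psi=\Psi(1/T|n)$. By the almost splitting construction of Cheeger and Colding \cite{CC96}, each distant $x$ has a harmonic function $u_x$ on $B_{10\rho_x}(x)$ with $|u_x-r_p|\le\Psi\rho_x$ and $|\nabla u_x|\le2$. The average of $\big||\nabla u_x|^2-1\big|$ over this ball is at most $\Psi$.

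Outside a compact set, $\rho_x$ is $(1/T)$-Lipschitz in $x$. Choose a maximal disjoint family of balls $B_{\rho_j/4}(x_j)$ with distant centers, where $\rho_j=\rho_{x_j}$. The balls $B_{\rho_j}(x_j)$ cover the complement of a compact set. Each ball $B_{\rho_x}(x)$ meets at most $C(n)$ of the balls $B_{2\rho_j}(x_j)$, and for these $\rho_j/\rho_x\in[0.9,1.1]$. The cut-off functions of \cite{CC96} give a smooth partition of unity $\psi_j$ subordinate to the $B_{2\rho_j}(x_j)$, with $\rho_j|\nabla\psi_j|+\rho_j^2|\Delta\psi_j|\le C(n)$.

Put $h=\sum_j\psi_ju_{x_j}$. Fix a distant $x$ and one of the indices $k$ just described. For any other such index $j$, the function $u_{x_j}-u_{x_k}$ is harmonic and bounded by $\Psi\rho_x$ on $B_{2\rho_x}(x)$. So its gradient is at most $\Psi$ on $B_{\rho_x}(x)$. Since $h-u_{x_k}=\sum_j\psi_j(u_{x_j}-u_{x_k})$, we get
$$|\nabla(h-u_{x_k})|+\rho_x|\Delta h|\le\Psi\quad\text{on }B_{\rho_x}(x).$$
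For large $T$, Lemma \ref{NonDeg} at scale $\rho_x$ gives $dh(x)\ne0$. Also $|h-r_p|\le r_p/2$. So $h$ extends to a proper smooth function on $M$ with no critical points outside a compact set. Hence $M$ is diffeomorphic to the interior of a large sublevel set of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Fix $n$ and $L$, and let $T=T(n)$. We claim that there is $s_0=s_0(n,L)\in(0,1/T]$ with the following property. If \eqref{Hyp} holds for $r_p\ge R$ with $\delta\le s_0$, and if $\rho(R)\le s_0R$, then each $x$ with $r_p(x)\ge2R$ admits a point $x'$ satisfying \eqref{Local}.

Otherwise, take counterexamples $(M_i,x_i)$ with $s_0\to0$, rescaled so that $\rho_{x_i}=1$. Then $r_{p_i}(x_i)\to\infty$, and $\rho_z\to1$ uniformly on each $B_{R'}(x_i)$. So we are in situation (B). Let $\gamma_i$ be a shortest geodesic from $x_i$ to $\partial B_{2r_{p_i}(x_i)}(p_i)$. The excess bound gives
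$$r_{p_i}(\gamma_i(t))\ge r_{p_i}(x_i)+t-L.$$
The $\gamma_i$ converge to a ray $\gamma$ with $b(\gamma(0))=0$ and $b(\gamma(t))\ge t-L$. By Lemmas \ref{Charts}(5) and \ref{Concave}(2), $b\circ\gamma$ is concave on $[0,\infty)$. Hence $b(\gamma(t))\ge t$ for all $t$. So $x'=\gamma_i(T)$ satisfies \eqref{Local} for large $i$, a contradiction.

Now assume \eqref{Hyp} with $\delta\le\min\{s_0,\delta_1\}$. If $\rho(R)\le s_0R$ for some $R$, then this holds for all larger $R$. The claim and Lemma \ref{Criterion} then finish the proof.

Otherwise $\rho(r)\ge s_0r$ for all $r$, so $\V(x,s_0r_p(x))\ge1-\delta$ outside a compact set. The excess with respect to the vertex of a cone is zero. So by Theorem \ref{Cone}, if $\delta$ is small in terms of $n$ and $s_0$, then $e_p\le s_0r_p/T$ outside a compact set. Apply Lemma \ref{Criterion} with the scale function $s_0r$, taking for $x'$ a point of $\partial B_{2r_p(x)}(p)$ nearest to $x$. \qed

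\subsection{Proof of Corollary \ref{Sec}}

Let $A<\epsilon$, where $\epsilon$ is small. For distant $x$, rescale $B_{r_p(x)/2}(x)$ to a unit ball. Since $\Ric\ge0$, the upper curvature bound gives $|K|\le n\epsilon\le1$ on this ball. By the local structure theory of Cheeger, Fukaya and Gromov \cite{CFG}, there is $s(n)>0$ such that some neighborhood of $B_{s(n)}(x)$ has a cover with injectivity radius at least $s(n)$ at a lift of $x$. By G\"unther's inequality, in the original metric
$$\V\big(x,s(n)r_p(x)/2\big)\ge1-C(n)\epsilon.$$
Now (1) follows from Theorem \ref{Main}, and (2) from Theorem \ref{Cone}. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{Examples}(1)}

Choose points $a_k\ne0$ on a half-line from the origin of $\R^3$, with $|a_{k+1}|\ge100|a_k|$. Let $(N^4,g)$ be the Gibbons--Hawking manifold with potential $V(\xi)=\sum_k(2|\xi-a_k|)^{-1}$. By \cite{AKL}, it is complete and Ricci-flat, and its second Betti number is infinite. Let $M$ be the product of $N$ with a flat $(n-4)$-torus of diameter at most $1$, and let $p$ lie over $\xi=0$.

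Let $j\ge2$ and $|a_j|\le R\le|a_{j+1}|$, with $R\ge1$. The metric $R^{-1}g$ is the Gibbons--Hawking metric with centers $a_k/R$. At most one of these centers has norm in $[1/8,8]$. On $\{1/4\le|\xi|\le4\}$, the others contribute a harmonic function with values in $[c,Cj]$, for absolute constants $c,C>0$. So for fixed $j$ these metrics form a smoothly precompact family over $\{1/2\le|\xi|\le2\}$.

Hence there is $C_j$, independent of the choice of the $a_k$, with the following property. At any $x$ over $\{|\xi|=R\}$, the cover $N\times\R^{n-4}$ has injectivity radius at least $\sqrt R/C_j$, and curvature at most $C_j^2/R$ on the ball of that radius. Following a radial path, we may also assume $r_p(x)\le C_j\sqrt R$.

Since $\rho(r)=o(r)$, we can choose $|a_j|$ so large that $\rho(C_j\sqrt R)\le\sqrt R/(jC_j)$ for all $R\ge|a_j|$. Then $\V(x,\rho(r_p(x)))\to1$. \qed

\subsection{Proof of Proposition \ref{Examples}(2)}

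We use three known results, in which principal curvatures refer to the outward normal.
\begin{itemize}
\item[(P1)] (\cite{Pe97}, see also \cite{Bu}.) Glue two manifolds along isometric compact boundaries. Suppose that $\Ric>0$ near these boundaries and that the sum of the second fundamental forms is positive definite. Then the metric can be smoothed in a small neighborhood of the seam, keeping $\Ric>0$ there.
\item[(P2)] (\cite{Pe97}, see also \cite{Bu}.) Let $dt^2+B(t)^2g_{S^{n-2}}$, $t\in[0,\pi R]$, be a metric on $S^{n-1}$ with sectional curvature greater than $1$. Let $(\max B)^{1/2}<\nu<R$. Then $S^{n-1}\times[0,1]$ has a metric with $\Ric>0$ whose boundary is as follows. One component is the given sphere, with principal curvatures greater than $1$. The other is round of radius $\nu/\lambda$, with principal curvatures $-\lambda$, for some $\lambda>0$.
\item[(P3)] (\cite[Theorem B]{Re}.) The complement $P$ of a disc in $S^2\times S^{n-2}$ has a metric with $\Ric>0$ and round, strictly convex boundary.
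\end{itemize}
Fix a small $\nu$ and glue a rescaled copy of (P3) to (P2). We see that any sphere as in (P2), with $R\ge1/2$ and $\max B$ small enough, bounds a metric on $P$ with $\Ric>0$ and principal curvatures greater than $1$.

\emph{The background metric.} Put $m=n-2$ and $F(\sigma)=\sigma(1+j^2\sigma^2)^{-1/40}$, with $j$ large. On $[0,\infty)$ the function $F$ is increasing and concave, with $F'(0)=1$ and $\sigma F'/F\in[19/20,1]$. Choose a smooth non-decreasing $Q\le F(1/4)^m$ that equals $2\sigma F^m$ near $[0,1/4]$ and is eventually constant. Put $w=1-\int_0^\sigma QF^{-m}$. Then $w=1-\sigma^2$ near $[0,1/4]$, and $w$ decreases to a limit
$$w_\infty\ge1-\tfrac1{16}-\int_{1/4}^\infty(4\sigma)^{-19m/20}d\sigma>0.$$
The metric $g_Z=w^{-1}d\sigma^2+F^2g_{S^m}$ on $Z=\R^{m+1}$ has non-negative sectional curvature. The Ricci eigenvalues of $w\,dt^2+g_Z$ are
$$\frac{Q'}{2F^m},\qquad\frac{Q'}{2F^m}-\frac{mwF''}F,\qquad(m-1)\frac{1-wF'^2}{F^2}-\frac{wF''+w'F'}F.$$
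They are non-negative, and positive near $\{\sigma\le1/4\}$.

For a metric $N(t,\sigma)^2dt^2+g_Z$, the tensor $N\,\Ric$ has no mixed terms. Its components in an orthonormal frame are $-\Delta_ZN$ and $N\,\Ric_Z-\mathrm{Hess}_ZN$, which are linear in $N$. So $\Ric\ge0$ for
$$N=\chi(t)\sqrt w+(1-\chi(t))\sqrt{w_\infty},\qquad\chi(t)=\sum_k\chi_0(t-t_k).$$
Here $0\le\chi_0\le1$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and $t_k$ tends rapidly to infinity.

\emph{The surgery.} Near $(t,\sigma)=(t_k,0)$, the $(t,\sigma)$-surface is a piece of the round unit sphere. Consider the region over the half-disc of radius $\arcsin(1/4)$ around this point. Its boundary has the metric $\frac1{16}d\psi^2+F(\frac14\sin\psi)^2g_{S^m}$, $\psi\in[0,\pi]$. The principal curvatures are $\sqrt{15}$ and $\sqrt{15}\,\sigma F'/F$. By concavity of $F$, the sectional curvatures of this boundary are at least $16\cdot\frac{19}{20}>15$.

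Multiply lengths by $\sqrt{15}$, and note that $F(1/4)\to0$ as $j\to\infty$. By the above and (P1), the region can be replaced by a copy of $P$, keeping $\Ric\ge0$. Doing this identically for each $k$ gives a manifold $M$ with infinite second Betti number. It has bounded curvature and non-collapsed unit balls, and hence positive injectivity radius.

\emph{The excess.} Let $d_0$ be the distance of the product metric $g_0=w_\infty dt^2+g_Z$. The point $p=(0,0)$ is a pole of $g_0$. It suffices to prove, for points outside the copies of $P$, that $d\ge d_0-C$, and that $d\le d_0+C$ for pairs on a common $g_0$-ray from $p$.

The manifold with a single copy of $P$ is a punctured $S^2\times S^{n-2}$. Its intersection pairing is non-trivial, so it is not a product with $\R$, and by the splitting theorem it contains no line. Since $t_{k+1}-t_k\to\infty$, a limit argument shows that a minimal geodesic of $M$ meets distant copies of $P$ only within a bounded distance of its endpoints. So it meets boundedly many copies. Elsewhere the metric is at least $g_0$, which gives the lower bound.

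For the upper bound, let $y$ be radial arclength in $Z$. Choose $S_k\ge1$ with $\sqrt w-\sqrt{w_\infty}\le2^{-k}$ for $y\ge S_k$. If the $t_k$ are sparse enough, there are functions $h_k(t)\ge0$, supported in disjoint intervals, with $h_k=S_k$ on $[t_k-2,t_k+2]$ and $\int h_k'^2\le2^{-k}$. A segment of a $g_0$-ray lies in a flat $(t,y)$-half-plane. For each $k$ whose interval lies within the $t$-range of the segment, replace $y$ by $\max\{y,h_k\}$. The new path avoids the $k$-th copy of $P$, and its length over that interval exceeds the $g_0$-length of the old one by at most $C2^{-k}$. At most two other values of $k$ affect the segment, each by a bounded amount. \qed

\end{document}
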